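\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title{Additive integral point sets and semifield flocks in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\sp#1{\langle #1\rangle}
\DeclareMathOperator{\ag}{AG}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\maketitle

\begin{abstract}
For $q\equiv 3\pmod 4$, the largest point sets of $\ag(3,q)$ whose distances are nonzero squares are the flocks of a quadratic cone, and the additive ones are the semifield flocks. We classify the semifield flocks for $q=3^h$, where $h>10^6$ has no prime divisor below $10^4$. They are linear, of Kantor--Knuth type or of Ganley type. For these $q$ this also classifies the commutative semifields of rank two over $\F_q$ and the translation ovoids of $Q(4,q)$.
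\end{abstract}

\section{Introduction}
Let $q$ be an odd prime power. The \emph{distance} of two points of $\ag(n,q)$ is the sum of the squares of their coordinate differences, and a point set is \emph{integral} if all its distances are squares \cite{ISX,KM}. Kov\'acs, Kutnar, Ruff and Sz\H onyi \cite{KKRS} proved that for $n\ge3$ the permutations preserving integrality are semiaffine. The large integral point sets themselves are much less understood, even in dimension three. Put
$$
Q(x,y,z)=y^2-xz .
$$
If $q\equiv3\pmod 4$, then the sum of three squares is equivalent to $-Q$. A set with nonzero integral distances thus becomes a set on whose nonzero differences $Q$ takes only nonsquare values. Its points have distinct first coordinates, so there are at most $q$ of them. If there are $q$, then the planes $xX_0+zX_1+2yX_2+X_3=0$ belonging to its points $(x,y,z)$ partition the cone $X_0X_1=X_2^2$ of $\pg(3,q)$ without its vertex. In other words they form a \emph{flock} \cite{T}.

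Accordingly, for any odd $q$, we call an additive subgroup $A\le\F_q^3$ of order $q$ a \emph{semifield flock} if $Q(a)$ is a nonsquare for every nonzero $a\in A$. Two of them are \emph{equivalent} if a linear isometry of $Q$ maps one to the other. Cohen and Ganley \cite{CG} introduced this condition in 1982 to describe the commutative semifields of rank two over the middle nucleus, and its solutions have been sought ever since. Two infinite families are known. With a nonsquare $\eta$ and a field automorphism $\rho$, they are
\begin{align}
&\{(t,\,0,\,-\eta t^{\rho}) : t\in\F_q\}, \tag{K}\\
&\{(t,\,t^3,\,-\eta t^9-\eta^{-1}t) : t\in\F_q\},\qquad q=3^h. \tag{G}
\end{align}
The first consists of the linear flocks ($\rho=1$) and the Kantor--Knuth flocks, the second of the Ganley flocks. The only other known example has $q=3^5$ and comes from the ovoid of Penttila and Williams \cite{BLP,PW}. The main published classification result is the following.

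\begin{thm}[Ball, Blokhuis and Lavrauw \cite{BBL}]\label{BBL}
Let $q=s^n$ be odd. If $s\ge 4n^2-8n+2$, then every semifield flock which is an $\F_s$-subspace of $\F_q^3$ is linear or of Kantor--Knuth type.
\end{thm}

Lavrauw \cite{L} improved the bound for prime $s$. All known examples outside (K) are linear only over $\F_3$, and for $s=3$ these bounds say nothing once $n\ge3$. To our knowledge the semifield flocks with $q=3^h$ have been classified only for $h\le5$, the last cases by the computer search of Lavrauw and Rodgers \cite{LR}. We settle the problem for a set of exponents of positive density, which contains every prime above $10^6$.

\begin{thm}\label{T-main}
Let $q=3^h$, where $h>10^6$ and $h$ has no prime divisor smaller than $10^4$. Then every semifield flock in $\F_q^3$ is equivalent to one of the flocks {\rm(K)} and {\rm(G)}.
\end{thm}

The standard correspondences (see \cite{CG} and \cite[Sections~2 and~6]{LR}) give the following.

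\begin{cor}
Let $q$ be as in Theorem~\ref{T-main}. A commutative semifield of order $q^2$ whose middle nucleus contains $\F_q$ is isotopic to a field, a Dickson semifield or a Cohen--Ganley semifield. A translation ovoid of $Q(4,q)$ is an elliptic quadric, a Kantor ovoid or a Thas--Payne ovoid.
\end{cor}

The remaining exponents $h$ are not settled here.

\section{Proof of Theorem~\ref{T-main}}
Let $q=3^h$ be as in the theorem, write $h=2\kappa+1$, and let $A$ be a semifield flock.

If $A$ lies in a plane, then it is of type (K) by a theorem of Thas \cite{T}. We recall why. The form $Q$ is nondegenerate on the plane, since it takes a nonsquare value there. If it is hyperbolic, we may take the plane to be $y=0$ and use the theorem of Carlitz \cite{C}: a map of $\F_q$ fixing $0$ and $1$, all of whose difference quotients are nonzero squares, is a field automorphism. If it is anisotropic, then $A$ is a line by the theorem of Blokhuis \cite{B}: the only $q$-subset of $\F_{q^2}$ containing $0$ and $1$ and having square differences is $\F_q$.

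So assume that $A$ spans $\F_q^3$. The heart of the proof is to find an additive bijection $t:A\to\F_q$ such that $t$, $t^{3^b}$, $t^{3^e}$ are restrictions of linear forms on $\F_q^3$, and on $A$ we have
\begin{equation}\label{key}
Q=t^{2\cdot3^b}+\alpha t^{3^e+1}+\gamma t^2,\qquad \alpha\ne0,\quad 0<b<e\le h/5 .
\end{equation}
The polynomial on the right has small degree, so the following estimate, which also underlies Theorem~\ref{BBL}, applies to it.

\begin{thm}[Weil, see {\cite[Theorem~5.41]{LN}}]\label{W}
Let $\chi$ be the quadratic character of $\F_q$. If $f\in\F_q[t]$ is not a constant multiple of a square, then $|\sum_{t\in\F_q}\chi(f(t))|\le(\deg f-1)\sqrt q$.
\end{thm}

It follows that $g=\alpha t^{3^e-1}+t^{2\cdot3^b-2}+\gamma$ is a constant multiple of a square. The nonzero roots of $tg'=t^{2\cdot3^b-2}-\alpha t^{3^e-1}$ are simple. Hence each nonzero root of $g$ is exactly double and satisfies $\alpha t^{3^e-1}=t^{2\cdot3^b-2}=\gamma$. Such a root exists, so $\gamma\ne0$, and counting roots gives
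$$
\tfrac12(3^e-1)\le\gcd(3^e-1,\,2\cdot3^b-2)\le2(3^{e/2}-1).
$$
Thus $e=2$, $b=1$ and $\alpha\gamma=1$. Now $Q=\alpha t^2(t^4-\alpha^{-1})^2$ on $A$, so $\alpha$ is a nonsquare, and $A$ is equivalent to (G) with $\eta=\alpha$. This proves Theorem~\ref{T-main}, subject to \eqref{key}.

We reach \eqref{key} in three stages. Lemmas~\ref{L1}--\ref{L3} concern products of quadratic forms modulo cubes. Lemmas~\ref{L4}--\ref{L6} use them to find a short parametrization of a large subgroup of $A$. Lemmas~\ref{L7}--\ref{L9} show that this subgroup lies on a curve, and determine the curve. Computing modulo $p$-th powers is a device familiar from Alon and Tarsi \cite{AT}. Comparing two expressions for one power of a function, as in Lemmas~\ref{L4} and~\ref{L7}, is an idea in the tradition of Carlitz \cite{C} and of Stepanov's method.
\medskip

Let $K$ be the algebraic closure of $\F_q$, and let $E$ be a finite-dimensional $K$-space. We call its elements \emph{forms} and denote its symmetric algebra by $K[E]$. Write $P\equiv0$ if $P$ lies in the ideal generated by the cubes of all forms. In any basis this means that $P$ contains no \emph{reduced} monomial, that is, none with all exponents at most $2$. For a subspace $W$, let $(W)$ be the ideal it generates, and let $\omega_W$ be the product of the squares of the elements of a basis of $W$. The following facts are seen by inspecting monomials.
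\begin{enumerate}[(P1)]
\item $\omega_WP\equiv0$ if and only if the image of $P$ in $K[E/W]$ is $\equiv0$.
\item If $P\in K[W]$, $P\not\equiv0$, and $P'$ is homogeneous with image $\not\equiv0$ in $K[E/W]$, then $PP'\not\equiv0$.
\item Let $z_1,\dots,z_r$ be independent forms and let $R$ be homogeneous of degree at most $2$. Then $Rz_1\cdots z_r\equiv0$ if and only if $R\in\sp{z_1^2,\dots,z_r^2}$.
\end{enumerate}

The \emph{support} of a polynomial $P$ is the smallest subspace $V$ with $P\in K[V]$, and a \emph{plane} is a $2$-dimensional subspace. A \emph{conic} is a quadratic form $F\in K[E]$ of rank $3$. Whenever $F=y^2-xz$, we call $z$ \emph{isotropic} for $F$ and $\sp{y,z}$ the \emph{tangent plane} at $z$. We have $F\in(W)$ exactly when $W$ contains a tangent plane. Note also that if $F=uz+R$, where $z\neq 0$ and the variable $u$ occurs in neither $z$ nor $R$, then $z$ is isotropic. For $F=y^2-xz$ we have
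$$
Fz^2\equiv y^2z^2,\qquad F\cdot(y^2+xz)\equiv-x^2z^2,\qquad F^2\equiv xy^2z+x^2z^2 .
$$
Let $V$ be the support of $F$. Modulo cubes, $\omega_V$ is thus a multiple of $F^2$, and $\omega_\Pi$ is a multiple of $F$ for every plane $\Pi\subset V$. By (P1) it follows that $FR\not\equiv0$ for every nonzero quadratic form $R\in K[V]$.

\begin{lem}\label{L1}
\begin{enumerate}[(i)]
\item Three conics $F_1,F_2,F_3$ with distinct supports $V_1,V_2,V_3$ in a $4$-dimensional space satisfy $F_1F_2F_3\not\equiv0$.
\item Let $z_1,\dots,z_r$ be independent forms, and let $F$ be a conic with support $V\not\subset\sp{z_1,\dots,z_r}$. If $F^2z_1\cdots z_r\equiv0$, then $V$ contains two of the $z_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $F_1F_2F_3\equiv0$. Take $u\notin V_3$ and write $F_k=\alpha_ku^2+uL_k+R_k$ with $L_k,R_k\in K[V_3]$. The coefficient of $u^2$ gives
$$
\alpha_1R_2+\alpha_2R_1+L_1L_2=0 .
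$$
If $\alpha_1=0$, then $L_1\ne0$, and either $\alpha_2=L_2=0$ or $L_1$ divides $F_1$. Both are impossible. So $F_1\notin(V_3)$, and by symmetry $F_k\notin(V_l)$ whenever $k\ne l$.

We may now choose $u$ so that $L_1=0$. Then $R_1$ has rank $2$ and support $V_1\cap V_3$, and $R_2$ is a nonzero multiple of $R_1$. The coefficient of $u^0$ gives $R_1^2F_3\equiv0$. By (P1) this says that $F_3\in(V_1\cap V_3)$, a contradiction.

(ii) Take a hyperplane $W$ containing all $z_i$ but not $V$. Write $F=\alpha u^2+uL+R$ with $u\notin W$ and $L,R\in K[W]$. If $\alpha\ne0$, we may assume that $L=0$. The coefficient of $u^2$ and (P3) then show that $R$, which has rank $2$, is a combination of two squares $z_i^2$. If $\alpha=0$, the coefficient of $u^2$ shows that $L$ is a multiple of some $z_i$. The coefficient of $u$ then shows that $R$ modulo $z_i$, which has rank $1$, is a multiple of some $z_j^2$. In both cases the claim follows.
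\end{proof}

A \emph{family} $(P_i)_{i\in I}$ is a finite list of nonzero forms, conics and at most one square of a conic. These members have \emph{weight} $w_i=1$, $2$ and $3$, respectively. Let $S_i$ be the support of $P_i$. For $J\subseteq I$ put
$$
G_J=\prod_{i\in J}P_i,\qquad S_J=\sum_{i\in J}S_i,\qquad w(J)=\sum_{i\in J}w_i,\qquad \delta(J)=w(J)-\dim S_J .
$$
The \emph{defect} $\df(J)$ is the maximum of $\delta(J')$ over all $J'\subseteq J$.

Choose subspaces $\Pi_i\subseteq S_i$ of dimension $w_i$ in general position, that is, outside a suitable proper Zariski closed set of choices. Only the conics involve a choice, and $\omega_{\Pi_i}$ is always a multiple of $P_i$ modulo cubes. Put $\Pi_J=\sum_{i\in J}\Pi_i$. For a fixed subspace $W$ we have
\begin{equation}\label{rado}
\dim(W+\Pi_J)=\min_{J'\subseteq J}\big(\dim(W+S_{J'})+w(J\setminus J')\big).
\end{equation}
This is a rank formula of the Rado--Lov\'asz type \cite{Lo}; it is clear for $|J|=1$ and follows in general by induction. In particular $\dim\Pi_J=w(J)-\df(J)$, and
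\begin{equation}\label{split}
\Pi_J=S_{J'}\oplus\bigoplus_{i\in J\setminus J'}\Pi_i\qquad\text{if $J'\subseteq J$ and $\delta(J')=\df(J)$.}
\end{equation}
We also note, for a polynomial $F$, a fixed subspace $U$ and general $\Pi_i$, that
\begin{equation}\label{vary}
F\in(U+\Pi_i)\ \text{ and }\ S_i\not\subset U+\Pi_i\quad\Longrightarrow\quad F\in(U).
\end{equation}
Indeed, here $P_i$ is a conic and $U\cap S_i=0$, so the zero sets of the spaces $U+\Pi_i$ cover a dense part of the zero set of $U$.

\begin{lem}\label{L2}
Let $(P_i)_{i\in I}$ be a family with $G_I\equiv0$.
\begin{enumerate}[(i)]
\item We have $\df(I)\ge2$.
\item Suppose that $\df(I)=2$, and that there are conics $F_i$ with supports $V_i$ such that each $P_i$ is $F_i$, $F_i^2$ or an isotropic form of $F_i$. Then one of the following holds, with distinct indices in each case.
\begin{enumerate}[(a)]
\item $\dim(V_i\cap V_j)\ge2$.
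\item $V_j$ has a basis whose elements lie in $V_{i_1}$, $V_{i_2}$, $V_{i_3}$, respectively.
\item $P_l=F_l^2$, and $V_l$ contains two independent forms, isotropic for $F_i$ and $F_j$, respectively.
\item One form is isotropic for $F_i$, $F_j$ and $F_l$.
\item Some plane contains four pairwise independent forms, isotropic for $F_{i_1},\dots,F_{i_4}$, respectively.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta=\df(I)\le2$. We use induction on $\delta$, and for fixed $\delta$ on the number of members of weight $2$. By \eqref{split} we may replace $I$ by a minimal subset $J$ with $\delta(J)=\delta$. So we assume that $\delta(I)=\delta\ge1$, that $E=S_I$, and that $\df(J)<\delta$ for all proper subsets $J$. By induction $G_J\not\equiv0$ for all these $J$.

Let $P_j=F_j$ have weight $2$, and suppose that $H=S_{I\setminus j}\ne E$. As $\delta(I\setminus j)<\delta$, the space $H$ is a hyperplane, and $F_j\in(H)$ by (P2). So $F_j=uz+R$ with $u\notin H$, $0\ne z\in H$ and $R\in K[H]$. The coefficient of $u$ gives $zG_{I\setminus j}\equiv0$. We may therefore replace $F_j$ by its isotropic form $z$. This does not increase the defect, and induction applies. From now on we assume that $S_{I\setminus j}=E$ whenever $w_j=2$.

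We claim that then
\begin{equation}\label{zero}
\delta=2\quad\text{and}\quad\df(I\setminus j)=0\qquad\text{whenever }w_j=2 .
\end{equation}
Otherwise $\df(I\setminus j)=\delta-1$, and $H=\Pi_{I\setminus j}$ is a hyperplane. By \eqref{split}, some multiple of $G_{I\setminus j}$ is congruent to an element of $K[H]$ which is $\not\equiv0$. Hence $F_j\in(H)$ by (P2). As $S_{I\setminus j}=E$, there is an $i\ne j$ with $S_i\not\subset H$. Then $w_i=2$, the space $U=\Pi_{I\setminus\{i,j\}}$ has codimension $3$, and $F_j\in(U)$ by \eqref{vary}. So $\Pi_{I\setminus i}\subseteq U+S_j$ has codimension at least $2$. This means that $\df(I\setminus i)\ge\delta$, a contradiction.

Let $Z$ be the span of the members of weight $1$. Denote the member of weight $3$, if there is one, by $F_l^2$, and its support by $V_l$.
\medskip

\noindent{\it Case 1.} No member has weight $2$.
\medskip

Suppose first that all members are forms. Choose a basis $z_1,\dots,z_r$ of $Z$ among them, and let $R$ be the product of the other $\delta$ members. By (P3), $\delta=2$ and $R\in\sp{z_1^2,\dots,z_r^2}$. As $R$ is reducible, it involves one or two of these squares. This gives (d) or (e).

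Now let $F_l^2$ be present. Then $\delta=\delta(I\setminus l)+\dim(V_l\cap Z)$, so $V_l\cap Z$ has dimension $1$ or $2$. If the dimension is $2$, then $\delta=2$, the forms are independent, and Lemma~\ref{L1}(ii) gives (c). If it is $1$, then (P2) shows that $F_l$ has rank $1$ modulo $Z$. So $F_l=y^2-xz$ with $z\in Z$ and $x,y$ independent modulo $Z$. The coefficient of $xy^2$ gives $zG_{I\setminus l}\equiv0$. This family of forms has defect at most $\delta$, and the preceding paragraph applies to it.

By \eqref{zero}, part (i) is now proved, and we use it freely below.
\medskip

\noindent{\it Case 2.} Exactly one member $F_j$ has weight $2$.
\medskip

By \eqref{zero}, the members $z_1,\dots,z_r$ of weight $1$ are independent and $E=V_l\oplus Z$, where we put $V_l=0$ if there is no square. Write $F_j=R_0+\sum v_kz_k+R_2$ with $R_0\in K[V_l]$, $v_k\in V_l$ and $R_2\in K[Z]$. Comparing coefficients gives $v_kF_l^2\equiv0$, so $v_k=0$ by (i). It also gives $R_2\in\sp{z_1^2,\dots,z_r^2}$, by (P3). Thus $V_j$ is spanned by the support of $R_0$ and some of the $z_k$, and (a) or (b) holds.
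\medskip

\noindent{\it Case 3.} At least two members have weight $2$.
\medskip

Let $T\subset I$ be maximal subject to three conditions: $\delta(T)=0$, $T$ contains all members of odd weight, and $T$ omits at least two conics. Such a set exists by \eqref{zero}.

Suppose that $T$ omits three conics $F_i,F_j,F_k$. Put $U=S_T+\Pi_{I\setminus(T\cup\{i,j,k\})}$. By \eqref{zero}, $\dim E/U=4$, and any two of $V_i,V_j,V_k$ span $E/U$. Each of them meets $U$ trivially, since otherwise \eqref{rado} would produce a larger set $T$. By (P2), $F_iF_jF_k\equiv0$ in $K[E/U]$. This contradicts Lemma~\ref{L1}(i).

So $T$ omits just two conics $F_i$ and $F_j$. Then $\dim E/S_T=2$, and both $V_i$ and $V_j$ map onto this quotient. By (i), $LG_T\not\equiv0$ for every nonzero form $L$. We can choose $x,y\in V_i$, independent modulo $S_T$, and $z\in S_T$ such that $F_i=xy+z^2$ or $F_i=y^2-xz$. Write
$$
F_j=\alpha x^2+\gamma xy+\beta y^2+xL+yL'+R,\qquad L,L',R\in K[S_T].
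$$
If $F_i=xy+z^2$, the coefficients of $x^2y^2$, $x^2y$ and $xy^2$ in $F_iF_jG_T$ give $\gamma=0$ and $L=L'=0$. As $V_j$ maps onto $E/S_T$, we get $\alpha\beta\ne0$. So $x,y\in V_j$, and (a) holds.

If $F_i=y^2-xz$, the same coefficients give $\alpha=\gamma=0$ and $L=\beta z$. The variable $x$ must occur in $F_j$, so $\beta\ne0$, and $z$ is isotropic for $F_j$. The coefficient of $x^2$ gives $z^2G_T\equiv0$. We may therefore replace each of $F_i$ and $F_j$ by $z$. The new family has defect at most $2$, and induction completes the proof.
\end{proof}

The next lemma shortens a long product of conics when these are in triangular position.

\begin{lem}\label{L3}
Let $W_m\subset W_{m+1}\subset\dots\subset W_\kappa$ be subspaces, each a hyperplane of the next. For $m<j\le\kappa$ let $F_j$ be a conic with support $V_j\subset W_j$ such that $T_j=V_j\cap W_{j-1}$ is a plane. Let $P\in K[W_m]$ and $PF_{m+1}\cdots F_\kappa\equiv0$.
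\begin{enumerate}[(i)]
\item If no $T_j$ is tangent, then $P\equiv0$.
\item Let $1\le e\le\kappa-m$ and $t_{m+1},\dots,t_{m+e}\in W_m$. Suppose that for all $j$ we have $W_j=W_{j-1}\oplus\sp{t_{j+e}}$ and $T_j$ is the tangent plane at $t_j$. Then $Pt_{m+1}\cdots t_{m+e}\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is a repeated application of (P2). For (ii), regard all factors as polynomials in $t_{m+e+1},\dots,t_{\kappa+e}$ over $K[W_m]$. Use the lexicographic order in which higher indices dominate. The leading term of $F_j$ is a nonzero constant times $t_jt_{j+e}$. So the leading monomial of the product is reduced, and its coefficient is a nonzero constant times $Pt_{m+1}\cdots t_{m+e}$.
\end{proof}

We return to the flock. From now on $E$ is the $h$-dimensional space of additive maps $A\to K$. A form is \emph{rational} if its values lie in $\F_q$, and a subspace is \emph{rational} if it is spanned by rational forms. Cubing the values defines a semilinear bijection $\sigma$ of $E$, which extends to $K[E]$. We write $\ell_j=\sigma^j\ell$ for $\ell\in E$. The coordinates $x,y,z$ are independent elements of $E$, so $F_0=y^2-xz$ is a conic. Let $F_j=\sigma^jF_0$, with support $V_j$. The indices of these conics and of rational forms are read modulo $h$.

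\begin{lem}\label{L4}
\begin{enumerate}[(i)]
\item Every rational isotropic form $t$ of $F_0$ is a bijection $A\to\F_q$. Hence $t_0,\dots,t_{h-1}$ is a basis of $E$.
\item $F_0^2F_1F_2\cdots F_\kappa\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Up to a scalar, $t=\lambda^2x+2\lambda\mu y+\mu^2z$ with $(0,0)\ne(\lambda,\mu)\in\F_q^2$. At a nonzero point of $A$, this binary form in $\lambda,\mu$ has nonsquare discriminant. So it does not vanish.

(ii) As functions on $A\setminus\{0\}$ we have $F_{j+1}=F_j^3$ and $F_0\cdots F_{h-1}=Q^{(q-1)/2}=-1$. Hence
$$
F_0^2F_1\cdots F_\kappa=-F_{\kappa+1}^2F_{\kappa+2}\cdots F_{h-1}
$$
as functions on $A$, because multiplying by $F_0\cdots F_\kappa$ turns both sides into $F_{\kappa+1}$. The left side has degree $2\kappa+4$ and the right side has degree $2\kappa+2$. Write both in a basis from (i) and reduce by $t_j^3=t_{j+1}$. Each reduction lowers the degree, and the reduced monomials are independent functions. So the left side contains no reduced monomial.
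\end{proof}

The defect of the family in Lemma~\ref{L4}(ii) can be large. We use the symmetry $\sigma$ to bring it down to $2$.

\begin{lem}\label{L5}
The conics $F_0,\dots,F_\kappa$ satisfy one of the conditions {\rm(a)--(e)} of Lemma~\ref{L2}, where $l=0$ in case {\rm(c)}.
\end{lem}
\begin{proof}
Choose general planes $\Pi_i\subset V_i$ for $i\in\Z_h$. Let $t$ be a rational isotropic form of $F_0$, and let $Y$ be a sum of some $\Pi_i$ and some $\sp{t_i}$. We may assume that, for all such $t$ and $Y$, the numbers $\dim Y$ and $\dim(Y+V_j)$ and the rank of $F_j$ modulo $Y$ take their generic values. These values do not change when all indices are shifted by the same amount. Put
$$
Y(m,k)=\Pi_0+\dots+\Pi_{m-1}+\sp{t_m}+\dots+\sp{t_k}.
$$
Let $d$ be least such that $\Pi_0+\dots+\Pi_d$ is not direct; clearly $d\le\kappa$. Let $m\ge0$ be least such that $Y(m+1,d)$ is not direct, and choose $t$ so that $m$ is as small as possible. Then $Y(m,d)$ is direct, by Lemma~\ref{L4}(i) if $m=0$. Finally let $e\ge0$ be least such that $Y(m+1,m+e)$ is not direct. Thus $m+e\le d$. Write $Y_k=Y(m,k)$.

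The general plane $\Pi_m$ meets the direct sum $U$ of the other summands of $Y(m+1,m+e)$. So $\dim(U+V_m)\le\dim U+1$. As $t_m\notin U$, we get
$$
Y(m+1,m+e)=U+V_m=Y_{m+e}.
$$
Moreover $V_m\not\subset Y_{m+e-1}$. This holds for $e=0$ because $t_m\notin U$, and for $e>0$ by the minimality of $e$. Hence $T=V_m\cap Y_{m+e-1}$ is a plane, and it contains $t_m$ if $e>0$.

Up to a scalar there is one linear relation between the summands of $Y(m+1,m+e)$. Let $C$ be the set of indices of the planes involved in it. We have $m\in C$. Also $0\in C$, since otherwise a shift by $-1$ would show that $Y(m,m+e-1)$ is not direct. Put $W=\Pi_C+\sp{t_{m+1},\dots,t_{m+e}}$. For $i\in C$ the general plane $\Pi_i$ meets the sum of the other summands of $W$, so $V_i\subset W$. Furthermore
\begin{equation}\label{compl}
Y_{m+e}=W\oplus\bigoplus_{i\le m,\ i\notin C}\Pi_i .
\end{equation}

We show that $e>0$ if $T$ is tangent. Suppose that $T$ is tangent and $e=0$. Then $m=d$ and $T=V_d\cap\Pi_{C\setminus d}$. For $i\in C\setminus d$ the plane $\Pi_d$ does not meet $\Pi_{C\setminus\{i,d\}}$, so $F_d\notin(\Pi_{C\setminus\{i,d\}})$. By \eqref{vary}, $V_i\subset\Pi_{C\setminus d}$. Thus $\Pi_{C\setminus d}$ is the sum of these $V_i$, and $T$ is rational. It is therefore the tangent plane at $t'_d$ for a rational isotropic form $t'$ of $F_0$. For $t'$ in place of $t$ the sum $Y(d,d)$ is not direct. This gives a smaller $m$, a contradiction.

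Shifting the inclusion $V_m\subset Y_{m+e}$ and using induction, we get $V_j\subset Y_{j+e}$ for all $j\ge m$. Next, the sum $Y_{\kappa+e}$ is direct. Otherwise $t_{k+1}\in Y_k$ for some $k$ with $d\le k<\kappa+e$. Shifting gives $t_{k+i+1}\in Y_{k+i}$ for all $i\ge0$, so $Y_k=E$. But $\dim Y_k\le m+e+\kappa<h$.

Put $W_j=Y_{j+e}$. For $m<j\le\kappa$, shifting shows that $t_{j+e}\in V_j+W_{j-1}$. It also shows that the plane $V_j\cap W_{j-1}$ is tangent exactly when $T$ is, and that it contains $t_j$ if $e>0$. By Lemma~\ref{L4}(ii), we can apply Lemma~\ref{L3} to
$$
P=F_0^2\prod_{i\in C\setminus0}F_i\prod_{i\le m,\ i\notin C}\omega_{\Pi_i}.
$$
In both cases we get $Pt_{m+1}\cdots t_{m+e}\equiv0$, and by \eqref{compl},
$$
F_0^2\prod_{i\in C\setminus0}F_i\cdot t_{m+1}\cdots t_{m+e}\equiv0 .
$$
With $F_0$ in place of $F_0^2$ this family has defect $1$. So its own defect is at most $2$, and Lemma~\ref{L2} applies.
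\end{proof}

Each of (a)--(e) involves at most four indices. After a change of the generator of the Galois group, these indices are close together.

\begin{lem}\label{L6}
There are integers $1\le n\le8000$ and $\Delta\le h/5$, an automorphism $\tau$ of $\F_q$ with $\tau^n(v)=v^3$, and vectors $c_0,\dots,c_\Delta\in\F_q^3$ with $c_0\ne0$, such that
$$
\phi(v)=\sum_{i=0}^{\Delta}\tau^i(v)\,c_i\in A\qquad\text{for all }v\in\F_q .
$$
The subgroup $\phi(\F_q)$ has index at most $3^\Delta$ in $A$.
\end{lem}
\begin{proof}
Let $J$ be the set of indices provided by Lemma~\ref{L5}, and fix $j_0\in J$. By Dirichlet's theorem there is an $n\le20^3$ such that, for each $j\in J$, the number $n(j-j_0)$ is congruent modulo $h$ to an integer of absolute value at most $h/20$. By our hypothesis $n$ has an inverse $n'$ modulo $h$. Order $J$ according to these integers, and denote the order by $\prec$. Put $\tau=\sigma^{n'}$ and $D=\lfloor h/10\rfloor$, so that $V_j=\tau^{nj}V_0$. The rational subspaces
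$$
L=V_0\cap\sum_{i=1}^D\tau^{-i}V_0\qquad\text{and}\qquad L'=V_0\cap\sum_{i=1}^D\tau^{i}V_0
$$
have the same dimension. We claim that it is at least $2$.

Suppose not, and let $L=\sp{\ell}$ and $L'=\sp{\ell'}$ with rational, possibly zero, forms $\ell,\ell'$. Let $j\in J$. A form in $V_j$ which lies in the sum of the $V_i$ with $i\prec j$ is a multiple of $\ell_j$. If it lies in the sum of the $V_i$ with $i\succ j$, it is a multiple of $\ell'_j$. This excludes (a) and (b).

In case (c) we may assume that $j\prec0\prec i$. The two forms span $\sp{\ell_i}=\sp{\ell'_0}$ and $\sp{\ell_0}=\sp{\ell'_j}$. So $\ell$ is isotropic for $F_0$, and $\sp{\ell_0}=\sp{\ell_{i+j}}$ with $0<i+j<h$. This contradicts Lemma~\ref{L4}(i). In case (d), with $i\prec j\prec l$, the form spans $\sp{\ell_j}=\sp{\ell_l}$, which gives the same contradiction.

In case (e), with $i_1\prec\dots\prec i_4$, the four forms are multiples of $\ell'_{i_1},\ell'_{i_2},\ell_{i_3},\ell_{i_4}$. By Lemma~\ref{L4}(i) the $\ell'_k$ form a basis of $E$. In this basis both $\ell_{i_3}$ and $\ell_{i_4}$ involve exactly the indices $i_1$ and $i_2$. So the pair $\{i_1,i_2\}$ is invariant under adding $i_4-i_3$. This is impossible because $h$ is odd, and the claim is proved.

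Consequently, for $k\ge D$, any $k$ consecutive spaces $\tau^iV_0$ span at most $3D+(k-D)$ dimensions. Put $\Delta=2D$. The spaces $\tau^{-i}V_0$ with $\Delta<i<h$ then span a proper rational subspace of $E$. So they are annihilated by a nonzero functional $\xi(\ell)=\sum_k\lambda_k\ell(a_k)$, where $\lambda_k\in\F_q$ and the $a_k$ form an $\F_3$-basis of $A$. Define $\phi(v)=\sum_k\tr(\lambda_kv)a_k$, where $\tr$ is the trace to $\F_3$. For rational $\ell$ we have
$$
\ell(\phi(v))=\sum_{i=0}^{h-1}\tau^i\big(\xi(\tau^{-i}\ell)\big)\,\tau^i(v).
$$
Taking $\ell=x,y,z$ shows that $\phi$ has the required shape. As $\phi\ne0$, we can arrange that $c_0\ne0$ by composing $\phi$ with a power of $\tau$.

Finally, let $\varphi$ be a nonzero coordinate of $\phi$. The additive maps $\tau^i\circ\varphi$ with $0\le i<h-\Delta$ are linearly independent over $\F_q$ and vanish on $\ker\phi$. Hence $|\ker\phi|\le3^\Delta$.
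\end{proof}

Let $\mathcal R=K[X_0,\dots,X_{n-1}]$, and define $X_i$ for all $i\ge0$ by $X_{i+n}=X_i^3$. The reduced monomials in $X_0,X_1,X_2,\dots$ form a basis of $\mathcal R$. Let $\deg$ be the weighted degree with $\deg X_i=3^{i/n}$. Extend $\tau$ to an automorphism of $K$, and then to an endomorphism of $\mathcal R$ by $\tau X_i=X_{i+1}$. It multiplies degrees by $3^{1/n}$.

The substitution $X_i\mapsto\tau^i(v)$ turns an element of $\mathcal R$ into a function on $\F_q$. The functions given by the reduced monomials in $X_0,\dots,X_{h-1}$ are independent. The map $\phi$ comes in this way from the polynomial homomorphism
$$
\psi=\sum_{i=0}^\Delta X_ic_i:\ K^n\to K^3 .
$$
Its image $\Gamma$ is a closed connected subgroup of $K^3$, defined over $\F_q$ and containing $\phi(\F_q)$.

\begin{lem}\label{L7}
Let $a\in A$, $f=Q(a+\psi)$ and $f_i=\tau^if$. Then $N=f_0f_1\cdots f_{n-1}$ is a square in $\mathcal R$.
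\end{lem}
\begin{proof}
We may assume that $N\ne0$. Put $k=\lfloor h/2n\rfloor$ and $\Delta'=\Delta+10n$. Since $h>10^6$, we have $\Delta'+3n\le h/2$, and so $\Delta'+2n\le nk$. Note that $f_{i+n}=f_i^3$, and consider
$$
P=N\prod_{i<nk}f_i=N^{(3^k+1)/2},\qquad P'=-N^{3^k}\prod_{nk\le i<h}f_i .
$$
These define the same function on $\F_q$. Indeed, where $f$ vanishes both are zero. Elsewhere $f$ is a nonsquare, so $f_0\cdots f_{h-1}=-1$, and multiplying by $\prod_{i<nk}f_i$ turns both into $N^{3^k}$.

We have $\deg f_i\le2\cdot3^{(i+\Delta)/n}$ and $6n<3^{10}$. This gives $\deg N<3^{\Delta'/n}$ and $\deg P<3^{(nk+\Delta')/n}$. The polynomial $P'$ is a product of $f_i$ with $nk\le i<h$, each taken at most twice. Since $\sum_{i<h}3^{i/n}\le n3^{h/n}$, we get $\deg P'<3^{(h+\Delta')/n}$.

So the reduced monomials of $P$ involve only the $X_i$ with $i<nk+\Delta'\le h$. Those of $P'$ involve only the $X_i$ with $nk\le i<h+\Delta'$, and they stay reduced when the indices are read modulo $h$. Comparing the two functions, we find that no $X_i$ with $\Delta'\le i<nk$ occurs in the reduced monomials of $P$.

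Choose $p=(p_0,\dots,p_{n-1})\in K^n$ with $N(p)\ne0$, and work modulo the ideal generated by the $(X_i-p_i)^{3^k}$, $i<n$. Every $X_i$ with $i\ge nk$ is a $3^k$-th power, so it is congruent to a constant. Hence $P$ is congruent to a combination $M$ of reduced monomials in $X_0,\dots,X_{\Delta'-1}$. Since $P^2=N^{3^k}N$, the polynomials $M^2$ and $N(p)^{3^k}N$ are congruent. Both have ordinary degree less than $3^k$ in each of $X_0,\dots,X_{n-1}$, so they are equal.
\end{proof}

\begin{lem}\label{L8}
The group $\Gamma$ has dimension $1$.
\end{lem}
\begin{proof}
Suppose that $\dim\Gamma\ge2$. If $\Gamma$ is a plane, choose $a\in A\setminus\Gamma$; otherwise take $a=0$. Then $a+\Gamma$ lies in no plane through the origin. Let $f=Q(a+\psi)$ and $\partial=\partial/\partial X_0$. Up to a constant factor, $\partial f$ is the polar form of $Q$ evaluated at $c_0$ and $a+\psi$. So it is nonzero, and it is an additive polynomial plus a constant.

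Call a prime of $\mathcal R$ \emph{additive} if its zero set is a coset of a subgroup of $K^n$. All prime factors of $\partial f$ are additive. We claim that the same holds for $f$.

Otherwise let $P$ be a nonadditive prime factor of $f$ of largest degree. Since $P\nmid\partial f$, we have $P^2\nmid f$ and $\partial P\ne0$. By Lemma~\ref{L7}, $P$ divides $\tau^iP'$ for some $0<i<n$ and some prime factor $P'$ of $f$. The map of $K^n$ induced by $\tau$ is a group automorphism and a Zariski homeomorphism. So $P'$ is not additive, and $\tau^iP'$ is a constant times a power $P^j$. As $\partial(\tau^iP')=0$, we have $3\mid j$. Therefore $\deg P'=3^{-i/n}j\deg P>\deg P$. This contradiction proves the claim.

A coset of a subgroup which is contained in the cone $Q=0$ spans a totally singular subspace, so it lies on a generator of the cone. By the claim, the intersection of $a+\Gamma$ with the cone is thus covered by finitely many generators. This is impossible if $\dim\Gamma=3$.

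If $\dim\Gamma=2$, the intersection is a nonempty curve, so it contains a whole generator. In particular $a\in\Gamma$. After an isometry over $K$ the generator is $y=z=0$, and $\Gamma=K\times\Gamma'$ for an irreducible curve $\Gamma'$ in the $(y,z)$-plane. Each point of $\Gamma'$ with $z\ne0$ gives the point $(y^2/z,y,z)$ of the intersection. So $y/z$ takes only finitely many values, and $\Gamma'$ is a line. Then $\Gamma$ is a plane containing $a$, contrary to the choice of $a$.
\end{proof}

It remains to identify the curve.

\begin{lem}\label{L9}
There is an additive bijection $t:A\to\F_q$ with $t,t^{3^b},t^{3^e}\in V_0$ which satisfies \eqref{key}.
\end{lem}
\begin{proof}
A connected one-dimensional unipotent group over a perfect field is isomorphic to the additive group. So there is an isomorphism $\theta:K\to\Gamma$ defined over $\F_q$. Since $\psi$ factors through $\theta$, the coordinates of $\theta$ are additive polynomials of degree at most $3^\Delta$. Let $u\in E$ be a rational form which agrees with $\theta^{-1}$ on $\phi(\F_q)$, and let $E'$ be the space of forms vanishing on $\phi(\F_q)$. The space $E'$ is rational and $\sigma$-invariant, and $\dim E'\le\Delta$. Let $r$ be least such that
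$$
V_0\subset E'+\sp{u_0,\dots,u_r};
$$
then $0\le r\le\Delta$. By Lemma~\ref{L4}(i) the $u_j$ span $E/E'$. Hence $u_0,\dots,u_{h-\Delta-1}$ are independent modulo $E'$. As $r+\kappa<h-\Delta$, each of the spaces
$$
W_j=E'+\sp{u_0,\dots,u_{r+j}},\qquad -1\le j\le\kappa,
$$
is a hyperplane of the next. The plane $T=V_0\cap W_{-1}$ is rational, and $V_j\cap W_{j-1}=\sigma^jT$.

We apply Lemma~\ref{L3} with $m=0$ and $P=F_0^2$, which is allowed by Lemma~\ref{L4}(ii). As $F_0^2\not\equiv0$, the plane $T$ is tangent, say at the rational form $t$. By Lemma~\ref{L4}(i), $t$ is a bijection and $t\notin E'$. So the last $u_i$ occurring in $t$ is $u_{r-e}$ for some $1\le e\le r$. Lemma~\ref{L3}(ii) now gives
$$
F_0^2t_1\cdots t_e\equiv0 .
$$
By Lemma~\ref{L1}(ii), $V_0$ is spanned by $t_0$ and two of $t_1,\dots,t_e$. We have $t_i\in W_{-1}$ for $0\le i<e$, but $V_0\not\subset W_{-1}$. Hence $V_0=\sp{t_0,t_b,t_e}$ and $T=\sp{t_0,t_b}$ for some $0<b<e$. Since $T$ is tangent at $t_0$,
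$$
F_0=c\,t_b^2+t_0(\alpha t_e+\beta t_b+\gamma t_0),\qquad c\alpha\ne0,
$$
with coefficients in $\F_q$. We have $F_0^2t_bt_e\equiv0$, and the coefficient of $t_0^2t_b^2t_e^2$ in this product is $2\alpha\beta$. So $\beta=0$. Comparing discriminants with $y^2-xz$ shows that $c$ is a square, and after rescaling $t$ we may take $c=1$. As $e\le\Delta\le h/5$, this is \eqref{key}.
\end{proof}

\begin{rem}
Lemmas~\ref{L1}--\ref{L5} hold for every odd $h$. So for all odd $h$, a semifield flock over $\F_{3^h}$ which spans $\F_q^3$ satisfies one of the conditions (a)--(e). The size of $h$ is used only from Lemma~\ref{L6} on, and the absence of small odd prime divisors only to invert $n$ modulo $h$. The Penttila--Williams example shows that some condition on $h$ is needed. We have not optimized the constants, and we have no proof of the classification for large $h$ with a small prime divisor.
\end{rem}

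\end{document}
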